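\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\bp}{{\boldsymbol p}}
\newcommand{\bq}{{\boldsymbol q}}
\newcommand{\bk}{{\boldsymbol k}}
\newcommand{\bx}{{\boldsymbol x}}
\newcommand{\by}{{\boldsymbol y}}
\newcommand{\br}{{\boldsymbol r}}
\newcommand{\bu}{{\boldsymbol u}}
\newcommand{\bn}{{\boldsymbol n}}
\newcommand{\bw}{{\boldsymbol w}}
\newcommand{\bW}{{\boldsymbol W}}
\newcommand{\bF}{{\boldsymbol F}}
\newcommand{\bpsi}{{\boldsymbol\psi}}
\newcommand{\bphi}{{\boldsymbol\varphi}}
\newcommand{\bchi}{{\boldsymbol\chi}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cC}{{\cal C}}
\newcommand{\ntr}{\overline{\rm tr}\,}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\EE}{{\mathbb E}}

\begin{document}

\title{\bf Exact sum rules for parton energy loss in \textit{AA} collisions
and non-eikonal gluon production in \textit{pA} collisions}
\author{Claude}
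\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We integrate exactly over frequency the soft gluon spectrum of a fast parton
crossing a color field, by continuing the frequency to complex values. For a
parton produced in a hard collision, the induced energy loss is an explicit
quadratic functional of the field strength along its trajectory. This holds
for each field configuration, to all orders in the field and at finite $N_c$.
It gives an exact relation between energy loss and the saturation scale for
any correlation length, and an optimal lower bound. Interferences between
partons leaving a common vertex integrate to zero. For independent scatterings
with a Coulomb tail, every order in opacity beyond the first also integrates
to zero. For proton-nucleus collisions in the same model, we obtain in closed
form the frequency integral of all finite-width corrections to gluon
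production, at each transverse momentum.
\end{abstract}

\section{Introduction}

A fast parton that crosses nuclear matter radiates gluons. In nucleus-nucleus
collisions this radiation quenches jets, and it is described by the BDMPS-Z
formalism \cite{BDMPS,BDMS,Zak,Wied}. In proton-nucleus collisions it is the
source of gluon production in the Color Glass Condensate \cite{pA}.
Mehtar-Tani \cite{MT} obtained both processes from one solution of the
linearized Yang-Mills equations. His spectrum holds in any background field.
It contains, however, a path integral over the trajectory of the gluon, and a
model of the medium was needed to go further. The link between energy loss and
the saturation scale $Q_s$, and the size of the non-eikonal corrections in
proton-nucleus collisions, were given there as parametric estimates.

Most later work assumes a Gaussian field with no correlations in time. The
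spectrum of that model can now be obtained from resummed expansions \cite{IOE}
or numerically \cite{CHG,AAD,RC}, even beyond the soft and large-$N_c$ limits
\cite{LMS}. Its frequency integral, the mean energy loss, is known
analytically in the harmonic approximation, where
$\Delta E=\frac14\alpha_sC_R\,\hat qL^2$ \cite{BDMS}, and at first order in
opacity \cite{GLV}. Building on \cite{Zak01}, Arnold \cite{Arnold} found that
to leading logarithm the full result happens to equal the first-order one, and
higher orders were seen numerically to have little effect \cite{Wicks}. Much
less is known for fields with a finite correlation length, such as the glasma.
Radiation has been computed in particular fields \cite{synch} and in a model
of constant color domains \cite{BHMS}. Otherwise the energy loss is estimated
from the momentum broadening with the relation derived for independent
scatterings, see e.g.\ \cite{CCM}.

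For proton-nucleus collisions, the corrections due to the width $L$ of the
target have been expanded in $L/\omega$, with $\omega$ the gluon frequency.
The first order drops out of the unpolarized cross section and the second does
not \cite{NEik}. They have been resummed in the harmonic approximation
\cite{BDMS,AAADM}.

In this paper we show that the frequency integral of the spectrum of \cite{MT}
can be calculated without solving for the gluon propagator. For a parton
created at time $0$ in an arbitrary regular field we find
\begin{equation}
\Delta E=\frac{\alpha_sC_R}{2}\int_0^L\! dt\int_0^t\! dt'
\left[2t'-(t-t')\ln\frac{t}{t-t'}\right]\cC(t,t')\,,
\label{eq:main}
\end{equation}
where $\cC$ is the gauge invariant product of two field strengths on the
trajectory of the parton. For a parton coming from infinity on a nucleus made
of independent scattering centers, the energy radiated in excess of the
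eikonal result is
\begin{equation}
\Delta E_{pA}=\frac{\alpha_sC_R}{2}\int_0^L\! dt\,
\big\langle\min(\bp_<^2,\bp_>^2)\big\rangle\,,
\label{eq:mainpA}
\end{equation}
where $\bp_<$ and $\bp_>$ are the transverse momenta that a gluon collects
before and after the time $t$. To our knowledge both formulas are new. The
method is the usual contour argument for dispersive sum rules. The closest
precedent is Bell's observation that, in classical electrodynamics, the
Landau-Pomeranchuk effect cannot reduce the total radiated energy \cite{Bell}.
We keep the approximations of \cite{MT}: one soft gluon is emitted at small
angle by an eikonal projectile, and no kinematic cut is put on its transverse
momentum.

In section 2 we continue the gluon field to complex frequency. In section 3 we
derive (\ref{eq:main}), extend it to several partons, and treat Coulomb
scatterings. Section 4 deals with proton-nucleus collisions and section 5 with
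the relation to $Q_s$. Section 6 is a summary. The estimates that justify the
limits are collected in Appendix A, and two integrals are done in Appendix B.

\section{The gluon field of a fast parton at complex frequency}

We write $t=x^+$ and $\omega=k^+$. In the rest frame of the medium they can be
read as path length and energy. We use the notation
\begin{equation}
\int_\bp=\int\!\frac{d^2\bp}{(2\pi)^2}\,,\qquad
\ntr=\frac{{\rm tr}}{N_c^2-1}\,,\qquad
\epsilon=\frac{\bp^2}{2\omega}\,,\qquad \bW(\bp)=\frac{\bp}{\bp^2}\,.
\end{equation}
The medium enters through the adjoint matrix $V(t,\bx)=gA_0^{-a}(t,\bx)T^a$,
which vanishes outside $0\le t\le L$. It is Hermitian, imaginary and
traceless. Our only assumption is that its transverse Fourier transform
satisfies
\begin{equation}
\int_0^L\! dt\int_\bq\,(1+|\bq|)\,\|\tilde V(t,\bq)\|<\infty\,.
\label{eq:hyp}
\end{equation}
The field may be arbitrarily strong, inhomogeneous and anisotropic. Momenta
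are measured in some fixed unit, and $M$ will denote constants that do not
depend on $\omega$ or $\bp$.

The parton has Casimir $C_R$, is created at $t=0$ and stays at $\bx=0$.
Production outside the medium is included, since $V$ may vanish at early
times. Let $U(t)={\cal T}\exp\, i\int_0^tds\,V(s,0)$, and let
${\cal G}_\omega$ be the retarded propagator of the Hamiltonian $\epsilon-V$.
The result of \cite{MT} is
\begin{gather}
\omega\frac{dN}{d\omega\, d^2\bk}=\frac{\alpha_sC_R}{\pi^2}\,
\ntr{\cal M}^{i\dagger}{\cal M}^i\,,\nonumber\\
{\cal M}^i=\frac{i}{2\omega}\int_0^L\! dt\int_\bp
{\cal G}_\omega(L,\bk;t,\bp)\,p^i\,U(t)-W^i(\bk)\,U(L)\,.
\label{eq:start}
\end{gather}

It is convenient to rotate colors together with the parton. We define
\begin{equation}
\cA(t,\bx)=U^\dagger(t)\,[V(t,\bx)-V(t,0)]\,U(t)\,,\qquad
\bF(t)={\boldsymbol\nabla}\cA(t,\bx)\big|_{\bx=0}\,.
\end{equation}
Thus $\bF$ is the transverse color force on the trajectory, parallel
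transported to the vertex. With the integrable function
$f(t)=\int_\bq|\bq|\,\|\tilde V(t,\bq)\|$ we have
\begin{equation}
\cA(t,0)=0\,,\qquad \|\cA(t,\bx)-\cA(t,\by)\|\le f(t)\,|\bx-\by|\,.
\label{eq:lip}
\end{equation}
The amplitude becomes ${\cal M}^i=U(L)\,[\psi^i(L,\bk)-W^i(\bk)]$, where
\begin{equation}
\partial_t\bpsi=-i\epsilon\,(\bpsi-\bW)+i\cA\bpsi\,,\qquad\bpsi(0)=0\,,
\label{eq:psi}
\end{equation}
and $\cA$ acts in momentum space as a convolution. If $G$ is the propagator of
$\epsilon-\cA$, the solution is
\begin{equation}
\bpsi(t)=\bw(t)+i\int_0^t\!dt'\,G(t,t')\,\cA(t')\,\bw(t')\,,\qquad
\bw(t)=(1-e^{-i\epsilon t})\,\bW\,.
\label{eq:duh}
\end{equation}
In coordinate space
\begin{equation}
\bW(\bx)=\frac{i}{2\pi}\frac{\bx}{\bx^2}\,,\qquad
\bw(t,\bx)=\bW(\bx)\,e^{i\omega\bx^2/2t}\,.
\label{eq:wx}
\end{equation}

We now subtract the vacuum term $\bW^2$ and integrate over transverse
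momentum. For real $\omega$, eq.~(\ref{eq:psi}) gives
$\partial_t\,\ntr|\bpsi-\bW|^2=2\,\re\ntr(\bpsi-\bW)^\dagger\!\cdot i\cA\bpsi$.
We integrate this over a disc and let the radius go to infinity. The operator
$\cA$ can be moved from one factor to the other, because the surface term
vanishes (Appendix A). The term quadratic in $\bpsi$ then drops out, and the
induced spectrum is
\begin{equation}
\omega\frac{dN}{d\omega}=\frac{2\alpha_sC_R}{\pi}\,\re\Phi(\omega)\,,\qquad
\Phi(\omega)=-4\pi i\int_0^L\!dt\int_\bp\ntr(\cA\bW)^\dagger\!\cdot\bpsi\,.
\label{eq:Phi}
\end{equation}

The function $\Phi$ is linear in $\bpsi$, and it depends on $\omega$ only
through factors $e^{-i\epsilon\tau}$ with $\tau\ge0$. These have modulus at
most one when $\im\omega\ge0$. We show in Appendix A that
\begin{itemize}
\item[(i)] $\Phi$ is analytic for $\im\omega>0$, and continuous up to the real
axis away from $\omega=0$;
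\item[(ii)] $\Phi(-\omega^*)=\Phi(\omega)^*$;
\item[(iii)] $|\Phi(\omega)|\le M\,(|\omega|^{-1/2}+|\omega|^{3/4})$ for
$\im\omega\ge0$.
\end{itemize}
For any function with these properties, (ii) extends a frequency integral of
$\re\Phi$ to the whole real axis, and (i) and (iii) allow us to close the
contour in the upper half plane. For a smooth and for a sharp cutoff $\Lambda$
this gives
\begin{align}
\int_0^\infty\! d\omega\,\frac{\Lambda^2}{\Lambda^2+\omega^2}\,\re\Phi(\omega)
&=\frac{\pi}{2}\,\Lambda\,\Phi(i\Lambda)\,,\label{eq:smooth}\\
\int_0^\Lambda\! d\omega\,\re\Phi(\omega)
&=-\frac i2\int_0^\pi\! d\vartheta\;
\omega\,\Phi(\omega)\Big|_{\omega=\Lambda e^{i\vartheta}}\,.\label{eq:sharp}
\end{align}
The radiated energy is therefore fixed by large complex frequencies, where the
gluon hardly moves in the transverse plane.

\section{Induced energy loss in A-A collisions}

\subsection{One parton in an arbitrary field}

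We define the energy loss with the smooth cutoff,
\begin{equation}
\Delta E(\Lambda)=\int_0^\infty\! d\omega\,
\frac{\Lambda^2}{\Lambda^2+\omega^2}\;\omega\frac{dN}{d\omega}\,,\qquad
\Delta E=\lim_{\Lambda\to\infty}\Delta E(\Lambda)\,.
\label{eq:def}
\end{equation}
By Abel's theorem, $\Delta E$ equals the ordinary integral whenever the latter
converges. From (\ref{eq:smooth}),
$\Delta E(\Lambda)=\alpha_sC_R\,\Lambda\,\Phi(i\Lambda)$.

We insert (\ref{eq:duh}) in (\ref{eq:Phi}). The term $\bw$ does not
contribute, since $\cA$ is traceless. With (\ref{eq:wx}) the other term reads
\begin{align}
\Phi(i\Lambda)=\frac1\pi\int_0^L\!dt\int_0^t\!dt'\int d^2\bx\,d^2\by\;
&\frac{\bx\cdot\by}{\bx^2\by^2}\;e^{-\Lambda\by^2/2t'}\nonumber\\
&\times\ntr\cA(t,\bx)\,G(t,\bx;t',\by)\,\cA(t',\by)\,.
\end{align}
At $\omega=i\Lambda$ the propagator obeys
$\partial_tG=({\boldsymbol\nabla}^2/2\Lambda+i\cA)\,G$. By the Feynman-Kac
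formula it is the Wiener integral of the unitary matrix
$U_\br(t,t')={\cal T}\exp\,i\int_{t'}^tds\,\cA(s,\br(s))$. Moreover,
$e^{-\Lambda\by^2/2t'}$ is $2\pi t'/\Lambda$ times the probability density for
the same Brownian motion to go from the vertex to $\by$ in a time $t'$. The
two pieces join into a single path, and
\begin{equation}
\Delta E(\Lambda)=2\alpha_sC_R\int_0^L\!dt\int_0^t\!dt'\,t'\;
\EE\left[\frac{\br\cdot\br'}{\br^2\,\br'^2}\;
\ntr\cA(t,\br)\,U_\br(t,t')\,\cA(t',\br')\right].
\label{eq:brown}
\end{equation}
Here $\br=\br(t)$ and $\br'=\br(t')$, the path is
$\br(s)={\boldsymbol B}(s)/\sqrt\Lambda$, and $\EE$ averages over a standard
planar Brownian motion ${\boldsymbol B}$ started at the origin. This formula
is exact for every $\Lambda$.

By (\ref{eq:lip}), the bracket is bounded by $f(t)f(t')$ for all paths and all
$\Lambda$. We may therefore take $\Lambda\to\infty$ under the integrals. The
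path shrinks onto the parton, so that $U_\br\to1$ and
$\cA(t,\br)/|\br|\to\bn\cdot\bF(t)$. The directions $\bn=\br/|\br|$ and
$\bn'=\br'/|\br'|$ do not depend on $\Lambda$. If $\phi$ is the angle between
them, invariance of the Wiener measure under rotations and reflections gives
\begin{equation}
\EE\big[(\bn\cdot\bn')\,n^in'^j\big]
=\frac{\delta^{ij}}{4}\,\big(1+\EE\cos2\phi\big)\,.
\end{equation}
The remaining average is computed in Appendix B:
\begin{equation}
\EE\cos2\phi=1-\frac{t-t'}{t'}\,\ln\frac{t}{t-t'}\,.
\label{eq:cos}
\end{equation}
We arrive at
\begin{equation}
\Delta E=\frac{\alpha_sC_R}{4}\int_0^L\!dt\int_0^L\!dt'\,K(t,t')\,\cC(t,t')\,,
\qquad\cC(t,t')=\ntr\bF(t)\cdot\bF(t')\,,
\label{eq:sum}
\end{equation}
where $K$ is symmetric and
\begin{equation}
K(t,t')=2t'-(t-t')\ln\frac{t}{t-t'}\qquad(t'\le t)\,.
\label{eq:K}
\end{equation}

This is eq.~(\ref{eq:main}), the central result of the paper. At a given
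frequency the spectrum depends on the field in the whole transverse plane. Its
integral depends only on two field strengths on the trajectory and on the
Wilson line that joins them. No average over the medium has been taken. One
can average (\ref{eq:sum}) with any statistical weight, Gaussian or not, for
which $\langle(\int dt\,f)^2\rangle$ is finite.

\subsection{Several partons}

Let partons of color charges $T_a$ leave the vertex with distinct transverse
velocities $\bu_a$. This is the antenna configuration of \cite{antenna}. The
amplitude is a sum of Galilean transforms of (\ref{eq:start}). Let $U_a$ be
the Wilson line along $\bx=\bu_at$, and define
\begin{gather}
\bW_a=\bW(\bp-\omega\bu_a)\,e^{-i\bp\cdot\bu_at+i\omega\bu_a^2t/2}\,,\qquad
\bphi_a=\bpsi_a-\bW_aU_a\,,\nonumber\\
(\partial_t+i\epsilon-iV)\,\bpsi_a=\big[(\partial_t+i\epsilon)\bW_a\big]U_a\,,
\qquad\bpsi_a(0)=0\,.\label{eq:psia}
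\end{gather}
After averaging over the overall color orientation, the spectrum is
$(\alpha_s/\pi^2)\sum_{a,b}\langle T_a\!\cdot T_b\rangle\,
\ntr\bphi_b^\dagger\cdot\bphi_a$, evaluated at $t=L$.

With $V_a=V(t,\bu_at)$ we have
$(\partial_t+i\epsilon)\bphi_a=iV\bpsi_a-iV_a\bW_aU_a$. The steps leading to
(\ref{eq:Phi}) now give
\begin{align}
\int_\bp\partial_t\,\ntr\bphi_b^\dagger\cdot\bphi_a=\int_\bp\ntr\Big\{
&-i\,[(V-V_b)\bW_bU_b]^\dagger\cdot\bpsi_a
+i\,\bpsi_b^\dagger\cdot(V-V_a)\bW_aU_a\nonumber\\
&+\bW_b^*\cdot\bW_a\;\partial_t(U_b^\dagger U_a)\Big\}\,.
\end{align}
The second term is the complex conjugate of the first with $a$ and $b$
exchanged. For $a\ne b$ we go to the frame in which parton $b$ is at rest,
define $\cA$ and $\bF$ with respect to that parton, and put
$\bu=\bu_a-\bu_b$. The matrix $Y=U_b^\dagger U_a$ obeys
$\dot Y=i\cA(t,\bu t)Y$. The overlap in the last term is (Appendix B)
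\begin{equation}
\int_\bp\bW_b^*\cdot\bW_a=\frac1{2\pi}\,\re E_1(-i\omega\bu^2t/2)\,,
\label{eq:overlap}
\end{equation}
with $E_1$ the exponential integral. The induced spectrum is thus
$(2\alpha_s/\pi)\sum_{a,b}\langle T_a\!\cdot T_b\rangle\,\re\Phi_{ba}$. The
diagonal terms are given by (\ref{eq:Phi}), and the others by
\begin{equation}
\Phi_{ba}=\int_0^L\!dt\left[-4\pi i\int_\bp\ntr(\cA\bW)^\dagger\!\cdot
U_b^\dagger\bpsi_a+E_1(-i\omega\bu^2t/2)\;\ntr\dot Y\right].
\label{eq:Phiba}
\end{equation}
This function also has the properties (i)--(iii), see Appendix A.

We set $\omega=i\Lambda$ and multiply by $\Lambda$. The last term then
vanishes as $\Lambda\to\infty$, because $xE_1(x)\le e^{-x}$ and
$\|\dot Y\|\le f(t)|\bu|t$. In the first term we use the analog of
(\ref{eq:duh}),
\begin{equation}
U_b^\dagger\bpsi_a=\bw_\bu Y+i\int_0^t\!dt'\,G(t,t')\,
[\cA(t')-\cA(t',\bu t')]\,\bw_\bu(t')\,Y(t')\,,
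\end{equation}
where $\bw_\bu(t,\bx)=\bW(\bx-\bu t)\,e^{i\omega\bx^2/2t}$ is the Galilean
transform of $\bw$. Its Gaussian factor is the same as in (\ref{eq:wx}), so
the same Brownian motion appears:
\begin{align}
\Lambda\Phi_{ba}(i\Lambda)={}&-2i\int_0^L\!dt\;t\;\EE\left[
\frac{\br\cdot(\br-\bu t)}{\br^2(\br-\bu t)^2}\;\ntr\cA(t,\br)Y(t)\right]
\nonumber\\
&+2\int_0^L\!dt\int_0^t\!dt'\,t'\;\EE\bigg[
\frac{\br\cdot(\br'-\bu t')}{\br^2(\br'-\bu t')^2}\;
\ntr\cA(t,\br)\,U_\br(t,t')\nonumber\\
&\hspace{3.2cm}\times[\cA(t',\br')-\cA(t',\bu t')]\,Y(t')\bigg]+o(1)\,.
\end{align}
The second bracket is bounded by $f(t)f(t')$. The first is bounded by
$f(t)/|\br-\bu t|$, which is uniformly integrable since
$\EE\,|\br-\bu t|^{-3/2}\le M|\bu t|^{-3/2}$ for all $\Lambda$. We can again
take the limit inside, using $\EE\,[n^in^j]=\delta^{ij}/2$:
\begin{equation}
\Lambda\Phi_{ba}(i\Lambda)\to\int_0^L\!dt\;\ntr\frac{\bu\cdot\bF(t)}{\bu^2}
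\left[iY(t)+\int_0^t\!dt'\,\cA(t',\bu t')\,Y(t')\right].
\end{equation}
By the equation for $Y$, the bracket is $i$ times the unit matrix. Since $\bF$
is traceless, the limit is zero. Hence
\begin{equation}
\Delta E=\sum_a\Delta E_a\,,
\label{eq:add}
\end{equation}
where $\Delta E_a$ is (\ref{eq:sum}) evaluated along the trajectory of parton
$a$.

Color coherence thus moves the induced energy in frequency and leaves the
total unchanged. The limit is taken at fixed $\bu$. It sets in when the
excursions $\sqrt{L/\Lambda}$ of the path are smaller than the separation
$|\bu|L$, that is for $\Lambda\gg1/(\bu^2L)$. Eq.~(\ref{eq:add}) is therefore
compatible with the known fact that a narrow antenna radiates as one charge at
lower frequencies \cite{antenna}, and loses less energy in a fixed frequency
window \cite{AMMST}.

\subsection{Independent scatterings with a Coulomb tail}

The Gaussian model of \cite{MT} is a white noise in time and does not satisfy
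(\ref{eq:hyp}). Its $\hat q$ also diverges logarithmically. We therefore treat
it separately. Let $d\Gamma_t=\gamma_t(|\bq|)\,d^2\bq$ be the elastic rate of
a gluon, with any time profile and $0\le\gamma_t\le M/(1+\bq^2)^2$. The
Gaussian average gives $\langle i\cA\bpsi\rangle=-v\bar\bpsi$, where
$\bar\bpsi=\langle\bpsi\rangle$ is proportional to the unit color matrix and
\begin{equation}
(vh)(\bp)=\int d\Gamma_t(\bq)\,[h(\bp)-h(\bp-\bq)]\,.
\end{equation}
In coordinate space $v$ is the dipole rate $\frac12n\sigma$ of \cite{MT}.
Eqs.~(\ref{eq:psi}) and (\ref{eq:Phi}) become
\begin{equation}
\partial_t\bar\bpsi=-i\epsilon\,(\bar\bpsi-\bW)-v\bar\bpsi\,,\qquad
\Phi=4\pi\int_0^L\!dt\int_\bp(v\bW)\cdot\bar\bpsi\,,
\label{eq:avg}
\end{equation}
which is the BDMPS-Z spectrum in the form used in \cite{CHG}. The average of
$\bW(\bp-\bq)$ over the direction of $\bq$ is $\bW(\bp)\,\theta(|\bp|-|\bq|)$
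by Gauss' law. Hence $v\bW=\Gamma_t(\bp)\bW$, where $\Gamma_t(\bp)$ is the
rate of transfers larger than $|\bp|$.

Let $\bar G$ be the propagator of $\partial_t+i\epsilon+v$, and $P_{t',t}$ the
probability distribution of the momentum collected between $t'$ and $t$. When
$\bar G$ is expanded in the gain term of $v$, it differs from the convolution
with $P_{t',t}$ only by factors $e^{-i\epsilon\tau}$. For $\im\omega\ge0$ we
thus have, at each $\bp$,
\begin{equation}
|\bar G(t,t')h|\le P_{t',t}*|h|\,,\qquad
\bar G(t,t')h\to P_{t',t}*h\quad(|\omega|\to\infty)\,.
\label{eq:Gbar}
\end{equation}
We split off the first order in opacity,
\begin{align}
\Phi_1&=\int_0^L\!dt\int_0^\infty\frac{d\bp^2}{\bp^2}\,\Gamma_t(\bp)\,
(1-e^{-i\epsilon t})\,,\nonumber\\
\Phi-\Phi_1&=-4\pi\int_0^L\!dt\int_0^t\!dt'\int_\bp
(v\bW)\cdot\bar G(t,t')\,v\bw(t')\,.
\end{align}
The $1/\omega$ term of $\bw$ is linear in $\bp$, so it is annihilated by $v$.
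More precisely, for any $0<\delta<1/2$ we show in Appendix A that
\begin{equation}
|v\bw|\le M\,|\omega|^{-1-\delta}\,(1+|\bp|)^\delta\,.
\label{eq:vw}
\end{equation}
Together with (\ref{eq:Gbar}) and $|v\bW|\le M/[\,|\bp|(1+\bp^2)]$, this gives
$|\Phi-\Phi_1|\le M|\omega|^{-1-\delta}$. It follows from (\ref{eq:sharp})
that
\begin{equation}
\int_0^\infty\! d\omega\left[\omega\frac{dN}{d\omega}
-\omega\frac{dN}{d\omega}\bigg|_{\rm first\ order}\right]=0\,,
\label{eq:opacity}
\end{equation}
and the integral converges absolutely. The same bounds hold term by term, so
each order beyond the first integrates to zero separately. The coincidence
noticed in \cite{Arnold} at leading logarithm is thus exact in the soft limit.
For the Yukawa potential, it can also be understood from the representation of
\cite{RC}. There the spectrum is the average logarithm of a determinant, whose
$1/\omega$ term is a trace and is additive over the scattering centers.

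If $\hat q(t)=\int d\Gamma_t\,\bq^2$ is finite, then
$\omega\Phi_1\to\frac i2\int dt\,t\,\hat q$ and
\begin{equation}
\Delta E=\frac{\alpha_sC_R}{2}\int_0^L\!dt\;t\,\hat q(t)\,.
\label{eq:white}
\end{equation}
This agrees with (\ref{eq:sum}) for
$\langle\cC\rangle=\hat q\,\delta(t-t')$. For the Gyulassy-Wang rate
\cite{GW}, $\gamma_t=\hat q_0(t)/[\pi(\bq^2+\mu^2)^2]$, the $\bp^2$ integral in
$\Phi_1$ equals
\begin{equation}
\frac{\hat q_0}{\mu^2}\big[\gamma_E+\ln z+e^zE_1(z)\big]
=\frac{\hat q_0}{\mu^2}\,z\,(1-\gamma_E-\ln z)+O(z^2\ln z)\,,
\end{equation}
with $z=i\mu^2t/2\omega$. The phase of $z$ averages to zero on the half circle
in (\ref{eq:sharp}). To all orders in opacity we obtain
\begin{equation}
\int_0^\Lambda\! d\omega\;\omega\frac{dN}{d\omega}
=\frac{\alpha_sC_R}{2}\int_0^L\!dt\;t\,\hat q_0(t)
\left[\ln\frac{2\Lambda}{\mu^2t}+1-\gamma_E\right]+O(\Lambda^{-\delta})\,.
\label{eq:GW}
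\end{equation}
Multiple scattering changes neither the logarithm nor the constant.

\section{Gluon production in proton-nucleus collisions}

\subsection{Corrections to the high energy limit}

We describe the nucleus by the model of section 3.3. The parton now comes from
$t=-\infty$ and arrives with its Weizs\"acker-Williams field, so that
(\ref{eq:psi}) holds with $\bpsi(0)=\bW$. With
$\rho(t,\bp)=\langle\ntr\bpsi^\dagger\!\cdot\bpsi\rangle$, the spectrum is
$\alpha_sC_R/\pi^2$ times $\rho-2\,\re\bW\cdot\bar\bpsi+\bW^2$ at $t=L$. The
Gaussian average of (\ref{eq:psi}) gives the first of eqs.~(\ref{eq:avg}) and
\begin{equation}
(\partial_t+v)\,\rho=2\,\re\big(-i\epsilon\,\bW\cdot\bar\bpsi\big)\,.
\label{eq:rho}
\end{equation}
Setting $\epsilon=0$ gives the eikonal spectrum of \cite{pA,MT}, which does
not depend on $\omega$. It contains the collinear logarithm of the incoming
parton, which cancels in the difference considered below.

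Let $\bp_<$ and $\bp_>$ be independent momenta distributed according to
$P_{0,t}$ and $P_{t,L}$, and let $\Pi(t,\bp)$ be the probability that
$|\bp_<|>|\bp|$. By Gauss' law,
$\bar\bpsi_{\rm eik}=P_{0,t}*\bW=(1-\Pi)\bW$. The correction
$\bchi=\bar\bpsi-\bar\bpsi_{\rm eik}$ obeys
$(\partial_t+v)\bchi=-i\epsilon(\bar\bpsi-\bW)=-i\epsilon(\bchi-\Pi\bW)$, so
that
\begin{equation}
\bchi(t)=\frac{i}{2\omega}\int_0^t\!dt'\,\bar G(t,t')\,\big[\Pi(t')\,\bp\big]\,.
\label{eq:chi}
\end{equation}
The right hand side of (\ref{eq:rho}) equals
$2\,\re\bW\cdot(\partial_t+v)\bchi$. The combination
$D=\rho-\rho_{\rm eik}-2\,\re\bW\cdot\bchi$ therefore satisfies
$(\partial_t+v)D=2\,\re S[\bchi]$, with
\begin{equation}
S[\bchi]=\bW\cdot v\bchi-v(\bW\cdot\bchi)
=\int d\Gamma_t(\bq)\,[\bW(\bp-\bq)-\bW(\bp)]\cdot\bchi(\bp-\bq)\,.
\end{equation}
The full non-eikonal correction is then
\begin{equation}
\omega\frac{d(N-N_{\rm eik})}{d\omega\,d^2\bk}
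=\frac{\alpha_sC_R}{\pi^2}\,\re\Psi\,,\qquad
\Psi(\omega,\bk)=2\int_0^L\!dt\,\big(P_{t,L}*S[\bchi]\big)(\bk)\,.
\label{eq:Psi}
\end{equation}
This is linear in $\bchi$, and for each $\bk\ne0$ it has the properties
(i)--(iii), see Appendix A.

By Markov's inequality, $|\bp|\,\Pi\le\langle|\bp_<|\rangle$ is bounded.
Eqs.~(\ref{eq:Gbar}) and (\ref{eq:chi}) then show that $\omega\bchi$ is
bounded and tends to
\begin{equation}
\bchi_1(t)=\frac i2\int_0^t\!dt'\,P_{t',t}*\big[\Pi(t')\,\bp\big]
\end{equation}
as $|\omega|\to\infty$ in the closed upper half plane. The bound
(\ref{eq:Sbound}) allows us to take this limit inside (\ref{eq:Psi}). Since
$(\partial_t+v)\bchi_1=\frac i2\Pi\,\bp$, we have
$S[\bchi_1]=\frac i2\Pi-(\partial_t+v)(\bW\cdot\bchi_1)$. After convolution
with $P_{t,L}$ the last term is a total time derivative, and
\begin{align}
\omega\Psi\;\to\;&i\int_0^L\!dt\,(P_{t,L}*\Pi)(\bk)
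-2\,\bW(\bk)\cdot\bchi_1(L,\bk)\nonumber\\
=\;&i\int_0^L\!dt\left\langle\Pi(t,\bk-\bp_>)
\left[1-\frac{\bk\cdot(\bk-\bp_>)}{\bk^2}\right]\right\rangle.
\end{align}
This next-to-eikonal term is imaginary. It is therefore absent from the cross
section, in agreement with \cite{NEik}. Through (\ref{eq:sharp}) it gives the
integral of all the higher corrections:
\begin{equation}
\int_0^\infty\! d\omega\;\omega\frac{d(N-N_{\rm eik})}{d\omega\,d^2\bk}
=\frac{\alpha_sC_R}{2\pi}\int_0^L\!dt\left\langle\frac{\bk\cdot\bp_>}{\bk^2}\;
\theta\big(|\bp_<|-|\bk-\bp_>|\big)\right\rangle.
\label{eq:pAk}
\end{equation}
The right hand side involves only the momentum broadening distributions, which
are Fourier transforms of eikonal dipoles.

\subsection{Accuracy of the eikonal approximation}

The right hand side of (\ref{eq:pAk}) is never negative. Indeed $\bp_>$ and
$-\bp_>$ are equally likely, and the one with $\bk\cdot\bp_>>0$ is closer to
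$\bk$. Once integrated over frequency, the eikonal approximation can only
underestimate the radiated energy, at every transverse momentum.

To integrate over $\bk$ we put $\bk=\bp_>+\bp$ and apply Gauss' law to the
direction of $\bp$:
\begin{equation}
\int_{|\bp|<|\bp_<|}d^2\bp\;\,\bp_>\cdot\bW(\bp_>+\bp)
=\pi\min(\bp_<^2,\bp_>^2)\,.
\end{equation}
This proves (\ref{eq:mainpA}). The result is the same if $\bk$ is integrated
first. In that case $\Phi=4\pi\int dt\int_\bp(v\bW)\cdot\bchi$, and
\begin{equation}
\omega\Phi\to2\pi i\int_0^L\!dt\int_\bp(\bW-P_{t,L}*\bW)\cdot\bp\;\Pi
=\frac i2\int_0^L\!dt\,\big\langle\min(\bp_<^2,\bp_>^2)\big\rangle\,.
\end{equation}

The average of the minimum is finite even with a Coulomb tail, since it is at
most $\langle|\bp_<|\rangle\langle|\bp_>|\rangle$. The criterion
$\omega\gg\bk^2L$ of \cite{MT} leaves room for corrections over a range of
frequencies that grows with $\bk^2$. We find that their net effect is
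integrable in $\bk$ and is set by the typical broadening in the nucleus.

As a check, take Gaussian broadening with constant $\hat q$. Then $\bp_<^2$
and $\bp_>^2$ are exponentially distributed with means $\hat qt$ and
$\hat q(L-t)$, and their minimum has mean $\hat q\,t(L-t)/L$. This gives
$\Delta E_{pA}=\alpha_sC_R\,\hat qL^2/12$, the harmonic result of \cite{BDMS}
for a parton entering from outside.

Eq.~(\ref{eq:white}) can be written as
$\Delta E=\frac12\alpha_sC_R\int dt\,\langle\bp_>^2\rangle$. This is
(\ref{eq:mainpA}) with $|\bp_<|=\infty$, so one formula covers both types of
collision if the hard vertex is counted as an infinite kick. There is one
difference between them. The derivation of (\ref{eq:pAk}) remains valid for
$\Pi=1$, where $|\omega\bchi|\le M(1+|\bp|)$, and it then gives zero. In
nucleus-nucleus collisions the induced spectrum of this model thus integrates
to zero over frequency at each fixed $\bk\neq0$. For this reason $\bk$ must be
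integrated before the cutoff $\Lambda$ is removed, as is customary and as we
did in (\ref{eq:def}).

\section{The relation between energy loss and $Q_s$}

We return to an arbitrary field. Following \cite{MT}, we define the saturation
scale of a slab $t_1<t<t_2$ from the adjoint dipole of small size $\br$.
Averaged over the direction of $\br$, this dipole is
$1-\frac14\br^2Q_s^2(t_1,t_2)+o(\br^2)$, with
\begin{equation}
Q_s^2(t_1,t_2)=\int_{t_1}^{t_2}\!dt\int_{t_1}^{t_2}\!dt'\,\cC(t,t')\ge0\,.
\end{equation}
For $t'<t$ the kernel (\ref{eq:K}) can be written as
\begin{equation}
K(t,t')=\int_0^{t'}\!dt_1\left[1+\int_t^\infty\! dt_2\,
\frac{t_1}{t_2(t_2-t_1)}\right].
\end{equation}
The energy loss is therefore a positive superposition of saturation scales,
\begin{equation}
\Delta E=\frac{\alpha_sC_R}{4}\int_0^L\!dt_1\left[Q_s^2(t_1,L)
+\int_{t_1}^\infty\! dt_2\,\frac{t_1\,Q_s^2(t_1,t_2)}{t_2\,(t_2-t_1)}\right].
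\label{eq:slabs}
\end{equation}

Suppose that $\langle\cC\rangle$ depends only on $\tau=|t-t'|$ inside the
medium. A slab of thickness $\ell$ then has
$Q_s^2(\ell)=2\int_0^\ell d\tau\,(\ell-\tau)\langle\cC\rangle$ on average.
Using
\begin{equation}
\int_\tau^L\!dt\,K(t,t-\tau)=L\left[L-\tau-\tau\ln\frac L\tau\right]
=L\int_\tau^L\frac{d\ell}{\ell}\,(\ell-\tau)\,,
\end{equation}
we obtain
\begin{equation}
\langle\Delta E\rangle=\frac{\alpha_sC_R}{4}\;L\int_0^L\frac{d\ell}{\ell}\;
Q_s^2(\ell)\,.
\label{eq:stat}
\end{equation}
This holds for any correlation length and any statistics. For
$Q_s^2=\hat q\ell$ it is the relation of \cite{BDMPS,BDMS}. For a field that
is coherent over the whole medium, $Q_s^2\propto\ell^2$ and
$\langle\Delta E\rangle=\frac18\alpha_sC_R\,L\,Q_s^2(L)$. The relation for
independent scatterings would overestimate this loss by a factor of two.

For independent scatterings with any time profile, (\ref{eq:white}) reads
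$\Delta E=\frac12\alpha_sC_R\int dt\,Q_s^2(t,L)$. We finally ask what remains
of this in a general field. The integral $\int dt\,Q_s^2(t,L)$ is the
quadratic form in $\bF$ with kernel $\min(t,t')$. With $s=\ln(t/t')$, we have
$\min(t,t')=\sqrt{tt'}\,e^{-|s|/2}$, and expanding the logarithm in
(\ref{eq:K}) gives
\begin{equation}
K(t,t')=\sqrt{tt'}\left[e^{-|s|/2}
+\sum_{m\ge1}\frac{e^{-(m+1/2)|s|}}{m(m+1)}\right].
\end{equation}
A Fourier transform of $t^{3/2}\bF(t)$ in $\ln t$ diagonalizes both forms. For
the mode of frequency $\nu$ their ratio is
\begin{equation}
R(\nu)=1+\sum_{m\ge1}\frac{2m+1}{m(m+1)}\;
\frac{\nu^2+\frac14}{\nu^2+(m+\frac12)^2}\,.
\end{equation}
This function increases without bound with $|\nu|$, and its minimum is
$R(0)=1+\sum_m[m(m+1)(2m+1)]^{-1}=4-4\ln2$. Every field configuration thus
satisfies
\begin{equation}
\Delta E\;\ge\;(1-\ln2)\;\alpha_sC_R\int_0^L\!dt\;Q_s^2(t,L)\,.
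\label{eq:bound}
\end{equation}
The ratio $R(\nu)$ is approached by a field of fixed color with
$\bF\propto t^{-3/2}\cos(\nu\ln t)$ on $\eta<t<L$, as $\eta\to0$. Taking
$\nu=0$ shows that the constant $1-\ln2\simeq0.31$ is optimal. Taking $\nu$
large shows that there is no upper bound of the same form.

\section{Summary}

We have used the analyticity of the classical gluon field in the frequency to
calculate the energy radiated by a fast parton in a medium. For
nucleus-nucleus collisions the result is eq.~(\ref{eq:sum}). It holds in every
regular field and is additive over partons emitted from a common vertex. It
needs only the two-point function that also determines momentum broadening, so
it can be applied directly to simulated glasma fields. It leads to the exact
relations (\ref{eq:slabs}) and (\ref{eq:stat}) between energy loss and $Q_s$,
and to the optimal bound (\ref{eq:bound}). For independent scatterings we
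obtained the energy loss to all orders in opacity, eq.~(\ref{eq:GW}), and the
frequency integral of the finite-width corrections in proton-nucleus
collisions, eq.~(\ref{eq:pAk}).

These statements are exact for the soft, small-angle, order $\alpha_s$
spectrum (\ref{eq:start}). They describe a physical parton when its energy is
well above the frequencies that dominate the integrals, which are of order
$Q_s^2L$ for one parton and $1/(\bu^2L)$ for the interference terms. They do
not include kinematic cuts or other components of the background field. We
have not extended the proton-nucleus sum rule to targets with longitudinal
correlations.

\appendix

\section{Bounds in the upper half plane}
\setcounter{equation}{0}
\renewcommand{\theequation}{A-\arabic{equation}}

Throughout this appendix $\im\omega\ge0$ and $\omega\neq0$. We use the norms
$\|h\|_s=\sup_\bp(1+|\bp|)^s\|h(\bp)\|$, with $s=1$ or $s=3/4$.

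\paragraph{The field and the function $\Phi$.}
In momentum space
$(\cA h)(\bp)=\int_\bq U^\dagger\tilde V(t,\bq)U\,[h(\bp-\bq)-h(\bp)]$. Since
$1+|\bp|\le(1+|\bq|)(1+|\bp-\bq|)$,
\begin{equation}
\|\cA h\|_s\le\|h\|_s\int_\bq(2+|\bq|)\,\|\tilde V(t,\bq)\|\,.
\end{equation}
Free evolution does not increase the norm. We solve (\ref{eq:psi}) by
iteration in $\cA$, starting from $\bw$. By (\ref{eq:hyp}), the term of order
$m$ is bounded by $(M^m/m!)\sup_t\|\bw\|_s$. Each term is analytic in the open
half plane and continuous up to the real axis, and the series converges
locally uniformly. From $|1-e^{-i\epsilon t}|\le\min(2,|\epsilon|t)$ we get
$\|\bw\|_1\le2+\sqrt{L/|\omega|}$, and hence
\begin{equation}
\|\bpsi\|_1\le M\,(1+|\omega|^{-1/2})\,.
\label{eq:psibound}
\end{equation}
For the momentum integral in (\ref{eq:Phi}) we use
$|\bW(\bp-\bq)-\bW(\bp)|=|\bq|/(|\bp||\bp-\bq|)$ and
\begin{equation}
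\int\frac{d^2\bp\;|\bq|}{|\bp|\,|\bp-\bq|\,(1+|\bp|)^s}
\le4\pi\sqrt{2|\bq|}\int_0^\infty\frac{dp}{\sqrt p\,(1+p)^s}\,.
\label{eq:pair}
\end{equation}
To see this, call $p$ the smaller of $|\bp|$ and $|\bp-\bq|$. The larger one
is at least $\max(p,|\bq|/2)\ge\sqrt{p|\bq|/2}$, and $1+|\bp|\ge1+p$. It
follows that $|\Phi|\le M\sup_t\|\bpsi\|_s$, which proves (i) and (iii). In
coordinate space $i\cA$ is real and $\bW$ is imaginary. Conjugating
(\ref{eq:psi}) then gives $\bpsi_{-\omega^*}(\bx)=-\bpsi_\omega(\bx)^*$, which
proves (ii).

\paragraph{Surface terms.}
Let $\Theta$ be the characteristic function of the disc $|\bp|<p_0$. At fixed
real $\omega$, both $\bpsi$ and $\bW$ are bounded by a constant over $|\bp|$.
Moving $\cA$ across $\Theta$ therefore costs at most a constant times
\begin{equation}
\int_\bq\|\tilde V\|\int d^2\bp\,
\frac{|\Theta(\bp)-\Theta(\bp-\bq)|}{|\bp|\,|\bp-\bq|}
\le4\pi\int_\bq\|\tilde V\|\,\min\Big(1,\frac{|\bq|}{p_0}\Big)\,.
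\end{equation}
Here we used that one of the two momenta is outside the disc, while the other
is inside and within $|\bq|$ of the edge. The bound vanishes as
$p_0\to\infty$. For several partons the poles are displaced by the fixed
vectors $\omega\bu_a$, which only changes the constant.

\paragraph{Interference terms.}
For $U_b^\dagger\bpsi_a$ the iteration in $\cA$ starts from
\begin{equation}
\frac{i}{2\omega}(\bp-\omega\bu)\int_0^t\!dt'\,
e^{-i\epsilon(t-t')-i\bp\cdot\bu t'+i\omega\bu^2t'/2}\;Y(t')\,.
\label{eq:source}
\end{equation}
The exponential has modulus at most one, so (\ref{eq:source}) is bounded by
$\frac12L(|\bp|/|\omega|+|\bu|)$. For $|\bp|\ge4|\omega||\bu|$ we have
$|(\bp-\omega\bu)^2|\ge7\bp^2/16$, and an integration by parts in $t'$ gives
the further bound $M/|\bp|$. The norm $\|\cdot\|_1$ of (\ref{eq:source}) is
thus finite, and its norm $\|\cdot\|_{3/4}$ is at most
$M(|\omega|^{-1/2}+|\omega|^{3/4})$. The arguments above, with $s=3/4$, give
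(i)--(iii) for the first term of (\ref{eq:Phiba}). For the second term they
follow from $|E_1(z)|\le M|z|^{-1/2}$ for $\re z\ge0$.

\paragraph{Independent scatterings.}
The operator $v$ has the same form as $\cA$, and
$\int d\Gamma_t\,(1+|\bq|)$ is bounded. The proof of (i)--(iii) therefore
applies to (\ref{eq:avg}). For $\bchi$, an integration by parts shows that the
iteration starts from
$\bW\int_0^tdt'\,(1-e^{-i\epsilon(t-t')})\,\partial_{t'}\Pi$. Since
$|\partial_t\Pi|\le\int d\Gamma_t$, the bound (\ref{eq:psibound}) holds for
$\bchi$ as well. Moreover $\int d\Gamma_t\,|\bq|\,(1+1/|\bp-\bq|)\le M$, so
that
\begin{equation}
|S[\bchi](\bp)|\le\frac{M}{|\bp|}\,\sup_{\bp'}\frac{|\bchi(\bp')|}{1+|\bp'|}\,.
\label{eq:Sbound}
\end{equation}
The distribution $P_{t,L}$ is the sum of a delta function at the origin and a
bounded density, so $P_{t,L}*|\bp|^{-1}$ is finite at $\bk\ne0$. This gives
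(i) and (iii) for $\Psi$, and (ii) holds because $v$ is real. By
(\ref{eq:pair}), $\Psi$ is also absolutely integrable over $\bk$.

It remains to prove (\ref{eq:vw}). With $\beta=it/2\omega$ we have
$\bw=\beta\bp\,h(\beta\bp^2)$, where $h(z)=\int_0^1d\xi\,e^{-\xi z}$. The
functions $h$, $h'$, $zh'$ and $zh''$ are bounded for $\re z\ge0$. The first
derivatives of $\bw$ are therefore bounded by $M|\beta|$, and the second
derivatives by $M|\beta|^2|\bp|$. Hence
\begin{align}
|\bw(\bp+\bq)+\bw(\bp-\bq)-2\bw(\bp)|
&\le M\min\big(|\beta||\bq|\,,\;|\beta|^2\bq^2(|\bp|+|\bq|)\big)\nonumber\\
&\le M\,|\beta|^{1+\delta}\,|\bq|^{1+\delta}\,(|\bp|+|\bq|)^\delta\,.
\end{align}
Since $\gamma_t$ is even, $-2v\bw$ is the integral of this second difference
with $d\Gamma_t$. The integral converges for $\delta<1/2$, which gives
(\ref{eq:vw}).

\section{Two integrals}
\setcounter{equation}{0}
\renewcommand{\theequation}{B-\arabic{equation}}

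We first derive (\ref{eq:cos}). Let $\alpha(t)$ be the polar angle of
${\boldsymbol B}(t)$ and $\tau=t-t'$. By rotation and scale invariance, the
average of $e^{2i\alpha(t)}$ at fixed ${\boldsymbol B}(t')$ is
$e^{2i\alpha(t')}H(z)$, with $z={\boldsymbol B}(t')^2/2\tau$. The heat
equation reduces to $zH''+(1+z)H'-H/z=0$. Its bounded solution with
$H(\infty)=1$ is
\begin{equation}
H(z)=1-\frac{1-e^{-z}}{z}\,.
\end{equation}
The variable $z$ is exponentially distributed with mean $t'/\tau$, so
\begin{equation}
\EE\cos2\phi=1-\frac{\tau}{t'}\int_0^\infty\frac{dz}{z}\,
e^{-z\tau/t'}(1-e^{-z})=1-\frac{\tau}{t'}\ln\frac t\tau\,.
\end{equation}

For (\ref{eq:overlap}), the integral is
\begin{equation}
I(t)=\int_\bp\bW(\bp)\cdot\bW(\bp-\omega\bu)\,
e^{-i\bp\cdot\bu t+i\omega\bu^2t/2}\,.
\end{equation}
Its phase equals $-t\,[\bp^2-(\bp-\omega\bu)^2]/2\omega$. Differentiating and
using (\ref{eq:wx}), we find
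\begin{equation}
\dot I=-\frac i2\int_\bp\bu\cdot[\bW(\bp)+\bW(\bp-\omega\bu)]\,
e^{-i\bp\cdot\bu t+i\omega\bu^2t/2}
=-\frac{\cos(\omega\bu^2t/2)}{2\pi t}\,.
\end{equation}
Since $I$ vanishes as $t\to\infty$, we get
$I=-{\rm Ci}(\omega\bu^2t/2)/2\pi$, which is (\ref{eq:overlap}).

\begin{thebibliography}{99}

\bibitem{BDMPS} R.~Baier, Yu.~L.~Dokshitzer, A.~H.~Mueller, S.~Peign\'e and
D.~Schiff, Nucl.\ Phys.\ B {\bf 483} (1997) 291; B {\bf 484} (1997) 265.

\bibitem{BDMS} R.~Baier, Yu.~L.~Dokshitzer, A.~H.~Mueller and D.~Schiff,
Nucl.\ Phys.\ B {\bf 531} (1998) 403.

\bibitem{Zak} B.~G.~Zakharov, JETP Lett.\ {\bf 63} (1996) 952;
{\bf 65} (1997) 615.

\bibitem{Wied} U.~A.~Wiedemann, Nucl.\ Phys.\ B {\bf 588} (2000) 303.

\bibitem{pA} Yu.~V.~Kovchegov and A.~H.~Mueller, Nucl.\ Phys.\ B {\bf 529}
(1998) 451; F.~Gelis and Y.~Mehtar-Tani, Phys.\ Rev.\ D {\bf 73} (2006)
034019.

\bibitem{MT} Y.~Mehtar-Tani, Phys.\ Rev.\ C {\bf 75} (2007) 034908,
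hep-ph/0606236.

\bibitem{IOE} Y.~Mehtar-Tani, JHEP {\bf 07} (2019) 057;
J.~H.~Isaksen, A.~Takacs and K.~Tywoniuk, arXiv:2206.02811.

\bibitem{CHG} S.~Caron-Huot and C.~Gale, Phys.\ Rev.\ C {\bf 82} (2010) 064902.

\bibitem{AAD} C.~Andres, L.~Apolin\'ario and F.~Dominguez, JHEP {\bf 07}
(2020) 114.

\bibitem{RC} M.~Rodr\'iguez Calvo, arXiv:2611.11606.

\bibitem{LMS} M.~Leit\~ao, J.~G.~Milhano and A.~Soto-Ontoso, arXiv:2606.26039.

\bibitem{GLV} M.~Gyulassy, P.~L\'evai and I.~Vitev, Nucl.\ Phys.\ B {\bf 594}
(2001) 371.

\bibitem{Zak01} B.~G.~Zakharov, JETP Lett.\ {\bf 73} (2001) 49.

\bibitem{Arnold} P.~Arnold, arXiv:0903.1081.

\bibitem{Wicks} S.~Wicks, arXiv:0804.4704.

\bibitem{synch} B.~G.~Zakharov, JETP Lett.\ {\bf 88} (2008) 475;
P.~Aurenche and B.~G.~Zakharov, Phys.\ Lett.\ B {\bf 718} (2013) 937.

\bibitem{BHMS} J.~Barata, S.~Hauksson, X.~Mayo L\'opez and A.~V.~Sadofyev,
arXiv:2406.07615.

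\bibitem{CCM} M.~E.~Carrington, A.~Czajka and S.~Mr\'owczy\'nski,
arXiv:2112.06812.

\bibitem{NEik} T.~Altinoluk, N.~Armesto, G.~Beuf, M.~Mart\'inez and
C.~A.~Salgado, arXiv:1404.2219; T.~Altinoluk, N.~Armesto, G.~Beuf and
A.~Moscoso, arXiv:1505.01400.

\bibitem{AAADM} P.~Agostini, T.~Altinoluk, N.~Armesto, F.~Dominguez and
J.~G.~Milhano, arXiv:2207.10472.

\bibitem{Bell} J.~S.~Bell, Nucl.\ Phys.\ {\bf 8} (1958) 613.

\bibitem{antenna} Y.~Mehtar-Tani and K.~Tywoniuk, JHEP {\bf 01} (2013) 031;
J.~Casalderrey-Solana and E.~Iancu, JHEP {\bf 08} (2011) 015;
Y.~Mehtar-Tani, C.~A.~Salgado and K.~Tywoniuk, JHEP {\bf 10} (2012) 197.

\bibitem{AMMST} N.~Armesto, H.~Ma, Y.~Mehtar-Tani, C.~A.~Salgado and
K.~Tywoniuk, JHEP {\bf 01} (2012) 109.

\bibitem{GW} M.~Gyulassy and X.-N.~Wang, Nucl.\ Phys.\ B {\bf 420} (1994) 583.

\end{thebibliography}

\end{document}
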